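\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\e}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\I}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\midr}{midrange}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Lipschitz and $C^{1,\gamma}$ regularity for stochastic games]{Asymptotic Lipschitz and $C^{1,\gamma}$ regularity for tug-of-war games with arbitrarily varying probabilities}
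\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dynamic programming principle, Lipschitz estimates, gradient H\"older estimates, stochastic games, normalized $p(x)$-Laplacian.}
\subjclass[2020]{91A15, 35B65, 35J60, 35J92}

\begin{abstract}
We show that value functions of tug-of-war games with noise are asymptotically Lipschitz continuous with no regularity assumption on the probabilities. If the probability of the noise is bounded away from zero, they are asymptotically $C^{1,\gamma}$. The latter was open even for constant probabilities. Without this bound, in dimension $n\geq3$, limits of value functions need not be differentiable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of the main results}
The works of Peres, Schramm, Sheffield and Wilson \cite{PSSW,PS} link tug-of-war games to the infinity Laplacian and the $p$-Laplacian. The value of such a game solves a dynamic programming principle (DPP) and may jump at the scale $\eps$ of a single step. One therefore looks for regularity estimates that hold up to an error depending on $\eps$.

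Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. We study bounded Borel functions $u=u_\eps$, defined in the closed $\eps$-neighborhood of $\Omega$, such that
\begin{equation}\label{DPP}
u(x)=\frac12\Big(\sup_{\abs\nu=1}+\inf_{\abs\nu=1}\Big)\Big(\alpha(x)u(x+\eps\nu)+\beta(x)\fint_{B^\nu_\eps(x)}u\,d\mathcal L^{n-1}\Big)
\end{equation}
for all $x\in\Omega$. Here $B_\eps^\nu(x)$ is the $(n-1)$-dimensional ball with center $x$ and radius $\eps$ orthogonal to $\nu$, $\alpha:\Omega\to(0,1]$ and $\beta=1-\alpha$. If $p(x)\in(1,\infty]$ is defined by
\begin{equation}\label{alpha-p}
\alpha(x)=\frac{p(x)-1}{n+p(x)},
\end{equation}
then the associated PDE is the normalized $p(x)$-Laplace equation
\[
\Delta^N_{p(x)}u:=\Delta u+(p(x)-2)\Delta_\infty^Nu=0,\qquad \Delta_\infty^Nu:=\abs{Du}^{-2}\ip{D^2u\,Du}{Du}.
\]

Asymptotic H\"older estimates for games with varying probabilities were obtained in \cite{LP,AHP}, and for a general class of DPPs in \cite{ABP}. Lipschitz estimates were known for constant probabilities \cite{LPS}, and Arroyo, Luiro, Parviainen and Ruosteenoja \cite[Theorem 1.1]{ALPR} proved one for \eqref{DPP} when $\alpha$ is H\"older continuous. Our first result removes this hypothesis.

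\begin{theorem}\label{THM-LIP}
Let $\alpha:\Omega\to[\alpha_{\min},1]$ be any function, where $\alpha_{\min}>0$, and let $B_{2r}(x_0)\subset\Omega$. Every solution $u$ of \eqref{DPP} satisfies
\[
\abs{u(x)-u(z)}\leq C\,\frac{\abs{x-z}+\eps}{r}\,\osc_{B_{2r}(x_0)}u\qquad\text{for }x,z\in B_r(x_0),
\]
where $C$ depends only on $\alpha_{\min}$.
\end{theorem}

The next question is the regularity of the gradient. Attouchi, Luiro and Parviainen \cite{ALP} obtained gradient bounds for a game with random step size. Blanc, Parviainen and Rossi \cite{BPR} proved asymptotic $C^{1,\gamma}$ estimates for translation invariant, uniformly elliptic DPPs. As they explain, their method does not cover tug-of-war with noise, for which they record $C^{1,\gamma}$ regularity as a well known open problem. Our main theorem gives this regularity, again for arbitrary $\alpha$. We denote by $\gamma_p$ the supremum of those $\gamma\in(0,1)$ for which all $p$-harmonic functions in dimension $n$ are locally $C^{1,\gamma}$.

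\begin{theorem}\label{THM-MAIN}
Let $\alpha:\Omega\to[\alpha_{\min},\alpha_{\max}]\subset(0,1)$ be any function and let $B_{2r}(x_0)\subset\Omega$. There are $\gamma\in(0,1)$ and $C>0$, depending only on $n$, $\alpha_{\min}$ and $\alpha_{\max}$, with the following property. If $u$ solves \eqref{DPP} and $S=\osc_{B_{2r}(x_0)}u$, then there is $U\in C^{1,\gamma}(B_r(x_0))$ such that
\begin{equation}\label{U-bound}
r\sup_{B_r(x_0)}\abs{DU}+r^{1+\gamma}[DU]_{C^{0,\gamma}(B_r(x_0))}\leq CS
\end{equation}
and
\begin{equation}\label{U-error}
\sup_{B_r(x_0)}\abs{u-U}\leq CS\,\frac\eps r.
\end{equation}
Let $[p_-,p_+]$ correspond to $[\alpha_{\min},\alpha_{\max}]$ through \eqref{alpha-p}. If $\alpha$ is uniformly continuous, one can take any $\gamma>0$ such that $\gamma<\gamma_p$ for all $p\in[p_-,p_+]$. Then $C$ depends also on $\gamma$ and on the modulus of continuity of $\alpha(x_0+r\,\cdot)$.
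\end{theorem}

In Theorem \ref{THM-ALT} we prove both results for the game with $n$-dimensional noise, which is the one named in \cite{BPR}. For that game the error in \eqref{U-error} improves to $(\eps/r)^{1+\gamma}$. The proof also gives $C^{1,\gamma}$ estimates for $\Delta^N_{p(x)}u=0$ with measurable $p$ bounded away from $1$ and $\infty$ (Corollary \ref{COR-PDE}). For Lipschitz continuous $p$, see \cite{Si}.

The following theorem shows that neither the error term nor the hypothesis $\alpha_{\max}<1$ can be improved.

\begin{theorem}\label{THM-SHARP}
Let $\alpha_{\min}\in(0,1)$.
\begin{enumerate}
\item[(a)] The error in \eqref{U-error} cannot be replaced by $o(\eps)$, even for constant $\alpha$.
\item[(b)] For each $\gamma\in(0,1)$ there are $\alpha_{\max}<1$ and solutions $u_k$ of \eqref{DPP} in a ball, with $\eps_k\to0$ and Borel probabilities $\alpha_{\min}\leq\alpha_k\leq\alpha_{\max}$, which converge uniformly to a function that is not $C^{1,\gamma}$ near the center.
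\item[(c)] If $n\geq3$, there are solutions $u_k$ of \eqref{DPP} in a ball, with $\eps_k\to0$ and Borel probabilities $\alpha_{\min}\leq\alpha_k<1$, which converge uniformly to a function that is not differentiable at the center.
\end{enumerate}
\end{theorem}

Thus, for $n\geq3$, no modulus of continuity for the gradient is available under the hypotheses of Theorem \ref{THM-LIP}. In contrast, infinity harmonic functions are everywhere differentiable \cite{ES}, and a $C^{1,\gamma}$ estimate for them is the subject of the recent preprint \cite{OA}.

For constant $\alpha$, every $p$-harmonic function is locally a uniform limit of solutions of \eqref{DPP} \cite{AHP,JLM}. Hence no exponent in $(\gamma_p,1)$ is possible in Theorem \ref{THM-MAIN}. In the plane $\gamma_p$ is known explicitly \cite{IM}. We do not decide the endpoint $\gamma=\gamma_p$, nor the gradient regularity for the pure tug-of-war $\alpha\equiv1$.

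\subsection{Heuristic idea of the game and of the proofs}
In the game behind \eqref{DPP}, the winner of a fair coin toss picks a direction $\nu$. The token at $x$ is then tugged to $x+\eps\nu$ with probability $\alpha(x)$, and otherwise it moves to a random point of $B^\nu_\eps(x)$.

For Theorem \ref{THM-LIP} we double the variables and use a concave comparison function with an annular step correction. This framework comes from \cite{LP,ALPR} and is related to the Ishii--Lions method \cite{IL}. In \cite{ALPR} two tokens at $x$ and $z$ are moved together, which produces an error of size $\abs{\alpha(x)-\alpha(z)}/\abs{x-z}$. When $\abs{x-z}\gg\eps$ we couple only the noise. This shows that the noise is harmless at one of the two points at least. At that point, tugging a single token already contradicts the DPP, so $\alpha(x)$ is never compared with $\alpha(z)$.

Theorem \ref{THM-MAIN} is proved by improvement of flatness and compactness, stopped at a small scale as in \cite{AL}. For PDEs, the treatment of planes with large slopes is from \cite{IS,APR}, and an iteration with variable radii, which needs only qualitative information on the limits, is used in \cite{STU}. Two difficulties remain in our setting.

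First, we need compactness of $u-\ell$ for affine $\ell$. The estimate of \cite{ABP} does not apply, because the noise is $(n-1)$-dimensional. We prove a Krylov--Safonov estimate for functions whose jumps at scale $\eps$ are small, and we control the jumps by Theorem \ref{THM-LIP}.

Second, the limits satisfy only a pair of extremal inequalities. We approximate them by strong solutions through a double obstacle problem. For strong solutions a power of $\abs{Du}$ is a subsolution of an equation in divergence form, as in Uhlenbeck's work \cite{Uh} for constant $p$. The point is that this can be shown without differentiating $p$.

\subsection{Outline of the paper}
Section \ref{sec:prelim} reduces Theorem \ref{THM-LIP} to a key lemma, which is proved in Section \ref{sec:key}. Sections \ref{sec:compact} and \ref{sec:limit} deal with compactness and with the limit equations, and Theorem \ref{THM-MAIN} is proved in Section \ref{sec:main}. Section \ref{sec:alt} treats the game with $n$-dimensional noise, and Section \ref{sec:sharp} contains the counterexamples. The approximation lemma is proved in Appendix \ref{app}.

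\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_r=B_r(0)$, $\midr=\frac12\sup+\frac12\inf$, and $\e_1,\dots,\e_n$ for the standard basis. Set
\[
\A_\eps u(x,\nu)=\alpha(x)u(x+\eps\nu)+\beta(x)\fint_{B^\nu_\eps(x)}u\,d\mathcal L^{n-1},\qquad T_\eps u(x)=\midr_{\abs\nu=1}\A_\eps u(x,\nu),
\]
so that \eqref{DPP} becomes $u=T_\eps u$. If $u$ is a solution, so is $a\,u(x_0+r\,\cdot)+b$ for all $a,b\in\R$, with step $\eps/r$ and probability $\alpha(x_0+r\,\cdot)$. We measure jumps and flatness by
\[
j_\eps(u,B)=\sup_{x,z\in B,\ \abs{x-z}\leq\eps}\abs{u(x)-u(z)},\qquad E(u,x,r)=\min_{\ell\text{ affine}}\ \sup_{B_r(x)}\abs{u-\ell}.
\]

\subsection{Comparison function}
Fix
\[
N=\lceil128/\alpha_{\min}\rceil,\qquad\Theta=9/\alpha_{\min},\qquad J=\Theta^N.
\]
Given $L\geq24$, let $\omega(t)=\log(1+Lt)$ and $f=f_1-f_2$, where
\begin{align*}
f_1(x,z)&=\omega(\abs{x-z})+\abs x^2+\abs z^2,\\
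f_2(x,z)&=\begin{cases}L\eps\,\Theta^{N-i}&\text{if }i:=\lceil2\abs{x-z}/\eps\rceil\leq N,\\ 0&\text{if }\abs{x-z}>N\eps/2.\end{cases}
\end{align*}
Note that $0\leq f_2\leq LJ\eps$.

\subsection{Statement of the key lemma}
The lemma says that a large Lipschitz constant improves at the center of the ball. Because of this form, no preliminary H\"older estimate is needed.

\begin{lemma}\label{KEY}
There is $L_0=L_0(\alpha_{\min})\geq24$ with the following property. Let $L\geq L_0$ and let $u$ solve \eqref{DPP} in $B_2$ with $\alpha\geq\alpha_{\min}$ and $\osc_{B_2}u\leq1$. If
\begin{equation}\label{apriori}
\abs{u(x)-u(z)}\leq8L(\abs{x-z}+J\eps)\qquad\text{for }x,z\in B_2,
\end{equation}
then $\abs{u(x)-u(0)}\leq2L(\abs x+J\eps)$ for $x\in B_2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM-LIP}]
By scaling, let $x_0=0$, $r=1$ and $\osc_{B_2}u\leq1$. Put $d(x)=2-\abs x$ and
\[
\Lambda=\sup_{x,z\in B_2}\min\{d(x),d(z)\}\frac{\abs{u(x)-u(z)}}{\abs{x-z}+J\eps},\qquad L=\max\{L_0,\Lambda/16\}.
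\]
Since $\eps>0$, $\Lambda$ is finite. Let $z\in B_2$ and $\rho=d(z)/4$. As $d\geq2\rho$ in $B_{2\rho}(z)$, the function $u(z+\rho\,\cdot)$ satisfies \eqref{apriori} with step $\eps/\rho$. Lemma \ref{KEY} gives
\[
\rho\abs{u(x)-u(z)}\leq2L(\abs{x-z}+J\eps)
\]
for $x\in B_{2\rho}(z)$, and for the other $x\in B_2$ this inequality is trivial. Hence $\Lambda\leq8L=\max\{8L_0,\Lambda/2\}$, that is, $\Lambda\leq8L_0$.
\end{proof}

\section{Proof of the key Lemma \ref{KEY}}\label{sec:key}

We may assume $LJ\eps<1$, since otherwise the conclusion is trivial. In particular $L\eps<1/8$. It is enough to prove that
\[
K:=\sup_{x,z\in B_2}\big(u(x)-u(z)-f(x,z)\big)\leq LJ\eps,
\]
because $f(x,0)=f(0,x)\leq2L\abs x$ in $B_2$. Suppose that $K>LJ\eps$ and choose $x,z\in B_2$ with
\[
u(x)-u(z)-f(x,z)>\max\{LJ\eps,K-\eps^2\}.
\]
Then
\begin{equation}\label{contact}
f_1(x,z)<u(x)-u(z)\leq1.
\end{equation}
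Thus $x,z\in B_1$, and $t:=\abs{x-z}$ satisfies $1<1+Lt<e$. For $\abs h,\abs k\leq\eps$, the definition of $K$ gives
\begin{equation}\label{increment}
\begin{split}
I(h,k)&:=[u(x+h)-u(x)]-[u(z+k)-u(z)]\\
&\ \leq f(x+h,z+k)-f(x,z)+\eps^2.
\end{split}
\end{equation}
All of this is invariant under the replacement
\begin{equation}\label{symmetry}
(u,x,z)\longmapsto(-u,z,x).
\end{equation}
Let $\vv=(x-z)/t$. For $y\in\R^n$ we write $y_V=\ip y\vv$ and $y_\perp=\abs{y-y_V\vv}$.

\subsection{Case $\abs{x-z}>N\eps/2$}\label{sec:far}
Here $f_2(x,z)=0$ and $t\geq64\eps/\alpha_{\min}$. On $[0,t+2\eps]$ we have $1+Ls<3$, so $\omega'\geq L/3$ and $\omega''=-(\omega')^2\leq-L^2/9$ there. Also $0<\omega'\leq L$ everywhere. If $\abs y\leq2\eps$, then $t+y_V\geq t/2$ and so $\abs{t\vv+y}\leq t+y_V+y_\perp^2/t$. Since $f_2\geq0$, \eqref{increment} yields
\begin{equation}\label{taylor}
I(h,k)\leq\ip{P_x}h-\ip{P_z}k-\frac{L^2}{18}(h-k)_V^2+\frac Lt(h-k)_\perp^2+3\eps^2,
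\end{equation}
where $P_x=\omega'(t)\vv+2x$ and $P_z=\omega'(t)\vv-2z$. Let $\xi=P_x/\abs{P_x}$. By \eqref{contact} and \eqref{apriori}, $\abs x^2\leq16LJt$. Therefore
\begin{equation}\label{xi}
\abs{P_x}\geq\frac L3-2\geq\frac L4,\qquad\frac Lt\,\xi_\perp^2\leq\frac Lt\cdot\frac{64\abs x^2}{L^2}\leq2^{10}J.
\end{equation}

\emph{The tug.} Taking $k=0$ in \eqref{taylor} and using $Lt<2$, we get
\begin{equation}\label{tug}
u(x+h)-u(x)\leq\ip{P_x}h-\frac{L^2}{18}\abs h^2+\frac{2L}th_\perp^2+3\eps^2.
\end{equation}

\emph{The noise.} Let $\NN(y,\nu)=\fint_{B^\nu_\eps(y)}u\,d\mathcal L^{n-1}-u(y)$, which is even in $\nu$. Given unit vectors $\nu,\nu'$, change their signs so that $\nu_V,\nu'_V\geq0$. Then $\abs{\nu-\vv}^2\leq2\nu_\perp^2$, and likewise for $\nu'$, so $\abs{\nu-\nu'}^2\leq4\nu_\perp^2+4(\nu'_\perp)^2$. The planar rotation $\mathbf R$ taking $\nu$ to $\nu'$ maps $B_\eps^\nu(0)$ onto $B_\eps^{\nu'}(0)$ and satisfies $\abs{\mathbf Rh-h}\leq\abs{\nu-\nu'}\abs h$. Average \eqref{taylor} over $h\in B_\eps^\nu(0)$ with $k=\mathbf Rh$. The linear terms vanish, and
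\[
\NN(x,\nu)-\NN(z,\nu')\leq\Big(\frac{4L}t\nu_\perp^2+\frac{4L}t(\nu'_\perp)^2+3\Big)\eps^2.
\]
Since $\nu$ and $\nu'$ are arbitrary, either
\begin{equation}\label{noise}
\NN(x,\nu)\leq\Big(\frac{4L}t\nu_\perp^2+3\Big)\eps^2\qquad\text{for all }\abs\nu=1,
\end{equation}
or the same holds with $-\NN(z,\nu)$ on the left. By \eqref{symmetry} we may assume \eqref{noise}.

\emph{The DPP at $x$.} By \eqref{tug} and \eqref{noise},
\begin{equation}\label{one-point}
\A_\eps u(x,\nu)-u(x)\leq\alpha(x)\eps\abs{P_x}\ip\nu\xi+\Big(-\frac{\alpha_{\min}L^2}{18}+\frac{4L}t\nu_\perp^2+3\Big)\eps^2.
\end{equation}
We have
\[
\ip\nu\xi=1-\tfrac12\abs{\nu-\xi}^2,\qquad\nu_\perp^2\leq2\abs{\nu-\xi}^2+2\xi_\perp^2,\qquad\frac{8L\eps}t\leq\frac{\alpha_{\min}L}8\leq\frac{\alpha(x)\abs{P_x}}2.
\]
Hence, by \eqref{xi}, the right side of \eqref{one-point} is at most $\alpha(x)\eps\abs{P_x}+\Gamma\eps^2$ for every $\nu$, where
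\[
\Gamma=-\alpha_{\min}L^2/18+2^{13}J+3.
\]
For $\nu=-\xi$ it is at most $-\alpha(x)\eps\abs{P_x}+\Gamma\eps^2$. Thus $0=T_\eps u(x)-u(x)\leq\Gamma\eps^2$, which is false if $L_0$ is large.

\subsection{Case $\abs{x-z}\leq N\eps/2$}
This case follows the annular argument of \cite{LP,ALPR}. Let $m=f_2(x,z)\geq L\eps$ and $s=\min\{t,\eps/2\}$. In \eqref{increment}, the increment of $f_1$ plus $\eps^2$ is at most $3L\eps$. If $h-k=-s\vv$, the index $i$ in the definition of $f_2$ drops by one. Therefore
\begin{equation}\label{near}
I(h,k)\leq4m\ \text{ for all }h,k,\qquad I(h,k)\leq(4-\Theta)m\ \text{ if }h-k=-s\vv.
\end{equation}
The quantity $[\A_\eps u(x,\nu)-u(x)]-[\A_\eps u(z,\nu')-u(z)]$ is the integral of $I$ against any coupling of the laws of the two steps, so it is at most $4m$. As $n\geq2$, there are unit vectors with $\eps(\nu-\nu')=-s\vv$. For these we take a coupling with mass at least $\alpha_{\min}$ at $(\eps\nu,\eps\nu')$, and the quantity is at most $(4-\alpha_{\min}\Theta)m=-5m$. Consequently
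\begin{align*}
2[u(x)-u(z)]&=\Big[\sup_\nu\A_\eps u(x,\nu)-\inf_{\nu'}\A_\eps u(z,\nu')\Big]+\Big[\inf_\nu\A_\eps u(x,\nu)-\sup_{\nu'}\A_\eps u(z,\nu')\Big]\\
&\leq2[u(x)-u(z)]+4m-5m.
\end{align*}
This contradiction completes the proof of Lemma \ref{KEY}. \qed

\section{Compactness after subtracting a plane}\label{sec:compact}

In Sections \ref{sec:compact}--\ref{sec:main} we assume $0<\alpha_{\min}\leq\alpha\leq\alpha_{\max}<1$. Unless stated otherwise, constants depend only on $n$, $\alpha_{\min}$ and $\alpha_{\max}$. Put
\[
\theta=\min\Big\{\alpha_{\min},\frac{1-\alpha_{\max}}{n+1}\Big\},\qquad R=4\sqrt n.
\]
Let $\MM$ be the set of symmetric Borel probability measures $\mu$ on $\overline B_1$ such that $\int\ip hy^2d\mu(h)\geq\theta\abs y^2$ for all $y\in\R^n$. We say that a bounded Borel function $v$ satisfies the \emph{extremal inequalities} in a ball $B$ if
\begin{equation}\label{extremal}
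\inf_{\mu\in\MM}\int v(x+\eps h)\,d\mu(h)\leq v(x)\leq\sup_{\mu\in\MM}\int v(x+\eps h)\,d\mu(h)
\end{equation}
whenever $\overline B_\eps(x)\subset B$.

If $u$ solves \eqref{DPP} and $\ell$ is affine, then $u-\ell$ satisfies \eqref{extremal}. Indeed, $T_\eps u(x)$ lies between the infimum and the supremum over $\nu$ of $\frac12[\A_\eps u(x,\nu)+\A_\eps u(x,-\nu)]$. This expression is an average against a symmetric measure with covariance matrix
\begin{equation}\label{covariance}
\alpha(x)\,\nu\otimes\nu+\frac{\beta(x)}{n+1}(\I-\nu\otimes\nu)\geq\theta\I,
\end{equation}
and symmetric averages preserve affine functions.

\begin{lemma}\label{MEASURE}
There are $M>1$ and $c\in(0,1)$ such that the following holds for every $\eps>0$. Let $v\geq0$ satisfy \eqref{extremal} in $B_{3R}$, with $j_\eps(v,B_{3R})\leq1$ and $v(x_*)\leq1$ for some $x_*\in B_R$. Then $\abs{\{v\leq M\}\cap B_1}\geq c$.
\end{lemma}

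\begin{proof}
Let $\eps_0\in(0,1)$ be a small constant, fixed below. If $\eps\geq\eps_0$, the bound on the jumps gives $v\leq2+(R+1)/\eps_0$ in $B_1$. So assume $\eps<\eps_0$.

Let $\phi(x)=Ae^{-b\abs x^2}$, where $b=3/\theta$ and $A$ is such that the values of $\phi$ on $\partial B_R$ and $\partial B_{2R}$ differ by $4R+3$. For $\mu\in\MM$ and $\abs x\geq1/2$,
\begin{equation}\label{barrier}
\int\ip{D^2\phi(x)h}h\,d\mu(h)\geq(b^2\theta-2b)\phi(x)=b\phi(x).
\end{equation}
For $\xi\in B_1$ define
\[
G_\xi(x)=v(x)-\phi(x)-\ip\xi x-c_\xi,
\]
with $c_\xi$ such that $\inf_{B_{3R}}G_\xi=0$. Choose $x_\xi$ with $G_\xi(x_\xi)\leq\eps^3$. By the choice of $A$, $G_\xi\geq G_\xi(x_*)+2$ outside $B_{2R}$. Hence $x_\xi\in B_{2R}$, and $G_\xi(x_\xi)\leq G_\xi(x_*)+1$ gives $v(x_\xi)\leq A+3R+2$. By \eqref{extremal} there is $\mu\in\MM$ with
\[
0\leq\int G_\xi(x_\xi+\eps h)\,d\mu\leq2\eps^3-\int[\phi(x_\xi+\eps h)-\phi(x_\xi)]\,d\mu.
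\]
If $\eps_0$ is small, Taylor's formula and \eqref{barrier} now show that
\begin{equation}\label{touch}
x_\xi\in B_{1/2}\qquad\text{and}\qquad\int G_\xi(x_\xi+\eps h)\,d\mu\leq C\eps^2.
\end{equation}

Suppose $\abs{x_\xi-x_{\xi'}}\leq\theta\eps/4$ and let $d=\xi'-\xi$. The function $G_\xi-G_{\xi'}$ is affine with gradient $d$ and is at least $-\eps^3$ at $x_{\xi'}$. Since $G_\xi,G_{\xi'}\geq0$,
\[
G_\xi(x_\xi+\eps h)\geq\eps\ip dh^+-\theta\eps\abs d/4-\eps^3\qquad\text{for }\abs h\leq1.
\]
Moreover $\int\ip dh^+d\mu=\frac12\int\abs{\ip dh}d\mu\geq\theta\abs d/2$. So \eqref{touch} gives $\abs{\xi-\xi'}\leq C\eps$.

Divide $\R^n$ into cubes of diameter $\theta\eps/4$. We have shown that the set of $\xi\in B_1$ for which $x_\xi$ lies in a given cube has diameter at most $C\eps$. Hence at least $C^{-1}\eps^{-n}$ cubes contain some $x_\xi$. These cubes lie in $B_1$, and $v\leq A+3R+3$ on them by the bound on the jumps.
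\end{proof}

Because Lemma \ref{MEASURE} holds for all step sizes, the classical covering argument can be run at every scale.

\begin{lemma}\label{OSC}
There is $\tau\in(0,1)$ such that, if $v$ satisfies \eqref{extremal} in $B_{4R}$, then
\[
\osc_{B_1}v\leq\max\Big\{(1-\tau)\osc_{B_{4R}}v,\ \tau^{-1}j_\eps(v,B_{4R})\Big\}.
\]
\end{lemma}

\begin{proof}
Let $Q_0=(-1,1)^n$ and $\delta=1-2^{-n}c$. Fix $k_0$ with $\delta^{k_0}<1/2$ and put $\tau=M^{-k_0}/3$. We may assume that $\inf_{B_{4R}}v=0$, $\sup_{B_{4R}}v=1$ and $j_\eps(v,B_{4R})\leq\tau$. Replacing $v$ by $1-v$ if needed, we may also assume $\abs{\{v\geq1/2\}\cap Q_0}\geq\abs{Q_0}/2$. It suffices to show that $v>\tau$ in $B_1$.

Suppose not, and let $A_k=\{v>\tau M^k\}\cap Q_0$. Lemma \ref{MEASURE}, applied to $v/\tau$, gives $\abs{A_1}\leq\delta\abs{Q_0}$. Let $Q$ be a dyadic subcube of $Q_0$, with center $y$ and side $2s$, whose parent is not contained in $A_k$. The parent lies in $B_{Rs}(y)$, and $B_{3Rs}(y)\subset B_{4R}$. So Lemma \ref{MEASURE} applies to $v(y+s\,\cdot)/(\tau M^k)$ with step $\eps/s$, and gives $\abs{A_{k+1}\cap Q}\leq\delta\abs Q$. By the Calder\'on--Zygmund decomposition \cite[Lemma 4.2]{CC}, $\abs{A_{k+1}}\leq\delta\abs{A_k}$. Thus $\abs{A_{k_0}}<\abs{Q_0}/2$, which is impossible because $A_{k_0}=\{v>1/3\}\cap Q_0$.
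\end{proof}

\begin{corollary}\label{COMPACT}
Let $v_k$ satisfy \eqref{extremal} in $B_1$ with steps $\eps_k$. If $\abs{v_k}\leq1$ and $j_{\eps_k}(v_k,B_1)\to0$, then a subsequence converges locally uniformly to a continuous function.
\end{corollary}

\begin{proof}
If $B_d(x)\subset B_1$, iterating Lemma \ref{OSC} bounds the oscillation of $v_k$ in $B_{d(4R)^{-i}}(x)$ by $\max\{2(1-\tau)^i,\tau^{-1}j_{\eps_k}(v_k,B_1)\}$. The diagonal argument of the Arzel\`a--Ascoli theorem now applies.
\end{proof}

\section{The limit equations}\label{sec:limit}

\subsection{Taylor's expansion and two classes of functions}
For a unit vector $\nu$ and a symmetric matrix $X$, let
\[
F_p(\nu,X)=\trace X+(p-2)\ip{X\nu}\nu.
\]

\begin{lemma}\label{EXPANSION}
Let $\phi$ be $C^3$ near $\overline B_\eps(x)$, let $\ell$ be affine, and suppose that $P=D\phi(x)+D\ell$ satisfies $\abs P\geq c_0>0$. Then
\[
T_\eps(\phi+\ell)(x)-(\phi+\ell)(x)=\frac{\eps^2}{2(n+p(x))}F_{p(x)}\Big(\frac P{\abs P},D^2\phi(x)\Big)+O(\eps^3).
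\]
The implied constant depends only on $n$, $\alpha_{\min}$, $c_0$ and $\|\phi\|_{C^3}$.
\end{lemma}

\begin{proof}
Let $\xi=P/\abs P$ and $Q(\nu)=F_{p(x)}(\nu,D^2\phi(x))/(2n+2p(x))$. By Taylor's formula, \eqref{covariance} and \eqref{alpha-p},
\[
\A_\eps(\phi+\ell)(x,\nu)-(\phi+\ell)(x)=\alpha(x)\eps\abs P\ip\nu\xi+\eps^2Q(\nu)+O(\eps^3).
\]
Since $\ip\nu\xi\leq1-\frac12\abs{\nu-\xi}^2$ and $\abs{Q(\nu)-Q(\xi)}\leq C\abs{\nu-\xi}$, the supremum over $\nu$ is $\alpha(x)\eps\abs P+\eps^2Q(\xi)+O(\eps^3)$. In the same way the infimum is $-\alpha(x)\eps\abs P+\eps^2Q(\xi)+O(\eps^3)$.
\end{proof}

Let $1<p_-\leq p_+<\infty$. We write $v\in\Sol(B)$ if $v$ is continuous in $B$ and, whenever a smooth $\phi$ touches $v$ from above (respectively, below) at a point $x\in B$ with $D\phi(x)\neq0$,
\begin{equation}\label{class}
\max_{p\in[p_-,p_+]}F_p(\nu,D^2\phi(x))\geq0\qquad\Big(\text{resp. }\min_{p\in[p_-,p_+]}F_p(\nu,D^2\phi(x))\leq0\Big),
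\end{equation}
where $\nu=D\phi(x)/\abs{D\phi(x)}$. For a unit vector $e$, the class $\Sol_e(B)$ is defined in the same way, but with $\nu=e$ and no restriction on $D\phi(x)$.

The next lemma is proved in Appendix \ref{app}. It is in the spirit of Jensen's approximation theorem for linear equations with measurable coefficients \cite{Je}.

\begin{lemma}\label{APPROX}
Assume $p_-\leq2\leq p_+$. Let $v\in\Sol(B_2)$ or $v\in\Sol_e(B_2)$, and let $\delta>0$. There are a function $w$, belonging to $W^{2,s}_{\mathrm{loc}}(B_1)$ for all $s<\infty$, and a measurable $p:B_1\to[p_-,p_+]$ such that $\abs{w-v}\leq2\delta$ and
\begin{equation}\label{strong}
\Delta w+(p-2)\ip{D^2w\,\nu}\nu=0\qquad\text{a.e. in }B_1.
\end{equation}
In the first case $\nu=Dw/\abs{Dw}$, with $\nu=\e_1$ where $Dw=0$. In the second case $\nu=e$.
\end{lemma}

\subsection{Flatness of the limits}

\begin{lemma}\label{FLAT}
If $v\in\Sol(B_1)$ or $v\in\Sol_e(B_1)$, then $\liminf_{r\to0}E(v,0,r)/r=0$.
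\end{lemma}

\begin{proof}
The classes grow with $[p_-,p_+]$, so we may assume $p_-\leq2\leq p_+$. After rescaling, $v$ belongs to its class in $B_2$ and $\abs v\leq1/2$. Let $w$ be given by Lemma \ref{APPROX}, with $\abs w\leq1$, and let
\[
A=\I+(p-2)\nu\otimes\nu.
\]
This matrix is measurable and has eigenvalues $1$ and $p-1$. Below, constants depend only on $n$ and $p_\pm$, and $\eta\in C_c^\infty(B_1)$ satisfies $0\leq\eta\leq1$ and $\eta=1$ in $B_{7/8}$.

\smallskip
\emph{Case 1: $v\in\Sol_e$.} Let $g=\partial_ew$. For a test function $\phi$ we have $\int\Delta w\,\partial_e\phi=\int\ip{Dg}{D\phi}$. Multiplying \eqref{strong} by $\partial_e\phi$, we see that $\diver(ADg)=0$ weakly. Integration by parts and Caccioppoli's inequality give
\[
Y:=\int\eta^2g^2=-\int w\,\partial_e(\eta^2g)\leq CY^{1/2}+C\Big(\int\eta^4\abs{Dg}^2\Big)^{1/2}\leq CY^{1/2},
\]
so $Y\leq C$. By the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, $g$ is bounded in $C^{0,\sigma}(B_{3/4})$ for some $\sigma\in(0,1)$. Since $\abs{\Delta w}\leq C\abs{Dg}$, Caccioppoli's inequality yields
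\[
\int_{B_r(x)}\abs{\Delta w}\leq Cr^{n-1+\sigma}\qquad\text{for }x\in B_{1/2},\ r\leq1/8.
\]
Summing over dyadic annuli, we find that the Newtonian potential of $\chi_{B_{1/2}}\Delta w$ is bounded in $C^{1,\sigma}(B_{1/2})$. It differs from $w$ by a bounded harmonic function, so $\|w\|_{C^{1,\sigma}(B_{1/4})}\leq C$. Letting $\delta\to0$ we obtain $E(v,0,r)\leq Cr^{1+\sigma}$.

\smallskip
\emph{Case 2: $v\in\Sol$.} Fix $m\geq n$ with $m(p-1)\geq(p-2)^2$ on $[p_-,p_+]$, and put
\[
g=\abs{Dw},\qquad W=g^{m+2},\qquad V=g^{m/2}Dw.
\]

\emph{Step 1: $W$ is a subsolution.} Almost everywhere, $Dg=D^2w\,\nu$ and $\Delta w=-(p-2)\ip\nu{Dg}$. Hence
\[
D^2w\,Dw-\Delta w\,Dw=gADg,\qquad(\Delta w)^2\leq m\ip{ADg}{Dg}.
\]
The identity
\[
\int\ip{D^2w\,Dw-\Delta w\,Dw}{D\psi}=\int\big((\Delta w)^2-\abs{D^2w}^2\big)\psi
\]
holds for compactly supported $\psi\in W^{1,2}\cap L^\infty$, as is seen by mollifying $w$. Take $\psi=g^m\phi$, where $\phi\geq0$ is in the same class. Then
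\[
\int g^{m+1}\ip{ADg}{D\phi}=\int\phi g^m\big((\Delta w)^2-m\ip{ADg}{Dg}-\abs{D^2w}^2\big),
\]
and therefore
\begin{equation}\label{subsolution}
(m+2)\int\phi\,g^m\abs{D^2w}^2\leq-\int\ip{ADW}{D\phi}.
\end{equation}

\emph{Step 2: $W$ is bounded.} Let $Y=\int(\eta g)^{m+2}$. We take $\phi=\eta^{m+4}$ in \eqref{subsolution} and use $\abs{DW}\leq Cg^{m+1}\abs{D^2w}$ to get $\int\eta^{m+4}g^m\abs{D^2w}^2\leq CY$. By H\"older's inequality,
\begin{align*}
Y&=-\int w\diver(\eta^{m+2}g^mDw)\\
&\leq C\int(\eta g)^{m+1}+C\Big(\int(\eta g)^m\Big)^{1/2}Y^{1/2}\leq CY^{\frac{m+1}{m+2}}.
\end{align*}
So $Y\leq C$. The same bound with $2m+2$ in place of $m$ controls $W$ in $L^2(B_{7/8})$. The local maximum principle \cite[Theorem 8.17]{GT} then gives $W\leq C$ in $B_{1/2}$.

\emph{Step 3: a good radius.} We use the weak Harnack inequality in a way that goes back to Caffarelli's work on elliptic systems \cite{Ca}. Let $k\geq1$. By Step 2, there is $r\in\{4^{-k-1},\dots,4^{-2k}\}$ with
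\[
\sup_{B_{4r}}W-\sup_{B_r}W\leq C/k.
\]
The function $Z=\sup_{B_{4r}}W-W+1/k$ is a positive supersolution of $\diver(ADZ)=0$ in $B_{4r}$, and $Z\leq C$. By \cite[Theorem 8.18]{GT}, $\fint_{B_{2r}}Z\leq C\inf_{B_r}Z\leq C/k$. Let $\zeta\in C_c^\infty(B_{2r})$ satisfy $\zeta=1$ in $B_r$ and $\abs{D\zeta}\leq2/r$. With $\phi=\zeta^2Z^{-1/2}$, the right side of \eqref{subsolution} equals
\[
\int\Big(2\zeta Z^{-1/2}\ip{ADZ}{D\zeta}-\frac12\zeta^2Z^{-3/2}\ip{ADZ}{DZ}\Big)\leq2\int Z^{1/2}\ip{AD\zeta}{D\zeta}.
\]
As $\abs{DV}^2\leq Cg^m\abs{D^2w}^2$, we obtain $r^2\fint_{B_r}\abs{DV}^2\leq Ck^{-1/2}$.

Choose $q\in\R^n$ such that $\abs q^{m/2}q=\fint_{B_r}V$. The elementary inequality $\abs{y-q}^{m+2}\leq C\big|\abs y^{m/2}y-\abs q^{m/2}q\big|^2$ and Poincar\'e's inequality give
\[
\fint_{B_r}\abs{Dw-q}^{m+2}\leq Ck^{-1/2}.
\]
Since $m+2>n$, Morrey's inequality shows that $E(w,0,r)\leq Crk^{-1/(2m+4)}$. For fixed $k$ there are finitely many possible radii. Letting $\delta\to0$, we get the same bound for $v$ and one of these radii. Finally let $k\to\infty$.
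\end{proof}

\section{Proof of Theorem \ref{THM-MAIN}}\label{sec:main}

\subsection{Improvement of flatness}

\begin{lemma}\label{IMPROVE}
There are $\gamma\in(0,1)$ and $\kappa\in(0,1/2)$ with the following property. If $u$ solves \eqref{DPP} in $B_1$ and
\begin{equation}\label{small}
E(u,0,1)\leq1,\qquad\eps\leq\kappa,\qquad j_\eps(u,B_1)\leq\kappa,
\end{equation}
then $E(u,0,r)\leq r^{1+\gamma}$ for some $r\in[\kappa,1/2]$.

If we also require $\osc_{B_1}\alpha\leq\kappa$, this holds for any given $\gamma>0$ with $\gamma<\gamma_p$ for all $p\in[p_-,p_+]$, and then $\kappa$ depends also on $\gamma$.
\end{lemma}

\begin{proof}
For the first statement it is enough to obtain $E(u,0,r)\leq r/2$, since we can then define $\gamma$ by $\kappa^\gamma=1/2$. Suppose that this fails for each $\kappa=1/k$, with solutions $u_k$, steps $\eps_k$ and exponents $p_k(\cdot)$. Choose affine $\ell_k$ such that $v_k=u_k-\ell_k$ satisfies $\abs{v_k}\leq1$ in $B_1$, and let $q_k=D\ell_k$. By \eqref{small},
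\[
2\abs{q_k}\leq2+\osc_{B_1}u_k\leq2+\frac1k\Big(\frac2{\eps_k}+1\Big).
\]
Thus $\eps_k\abs{q_k}\leq3/k$ and $j_{\eps_k}(v_k,B_1)\leq4/k$. By Corollary \ref{COMPACT}, along a subsequence $v_k\to v$ locally uniformly, with $v$ continuous and
\begin{equation}\label{not-flat}
E(v,0,r)\geq r/2\qquad\text{for all }r\in(0,1/2].
\end{equation}
We may assume that either $q_k\to q$, or $\abs{q_k}\to\infty$ and $q_k/\abs{q_k}\to e$.

We claim that $v+\ip q\cdot\in\Sol(B_1)$ in the first case and $v\in\Sol_e(B_1)$ in the second. Let $\phi$ touch $v$ from above at $x$, with $q+D\phi(x)\neq0$ in the first case. Adding $\abs{\cdot-x}^4$ to $\phi$, we make the contact strict. Then there are $x_k\to x$ such that $v_k-\phi\leq(v_k-\phi)(x_k)+\eps_k^3$ in a fixed neighborhood of $x$. Since $T_\eps$ is monotone and commutes with adding constants,
\[
0=T_{\eps_k}u_k(x_k)-u_k(x_k)\leq T_{\eps_k}(\phi+\ell_k)(x_k)-(\phi+\ell_k)(x_k)+\eps_k^3.
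\]
The vectors $P_k=q_k+D\phi(x_k)$ stay away from zero for large $k$, so Lemma \ref{EXPANSION} gives
\[
F_{p_k(x_k)}\big(P_k/\abs{P_k},D^2\phi(x_k)\big)\geq-C\eps_k.
\]
In the limit we get the first inequality in \eqref{class}, and the second one is symmetric. This proves the claim. Now \eqref{not-flat} contradicts Lemma \ref{FLAT}.

For the second statement we argue in the same way and obtain $E(v,0,r)\geq r^{1+\gamma}$ for all $r\leq1/2$. This time a subsequence of $p_k$ converges uniformly to a constant $p\in[p_-,p_+]$, so \eqref{class} holds with this single $p$. In the first case $v+\ip q\cdot$ is $p$-harmonic, by the equivalence of viscosity and weak solutions \cite{JLM}. In the second case $v$ is harmonic after a linear change of variables. In both cases $E(v,0,r)=o(r^{1+\gamma})$ because $\gamma<\gamma_p$, a contradiction.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{THM-MAIN}]
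By scaling, let $x_0=0$, $r=1$ and $S=1$. Take $\gamma$ and $\kappa$ from Lemma \ref{IMPROVE}, and let $r_0=1/2$. For the statement on continuous $\alpha$, take instead $r_0\leq1/2$ so small that $\osc\alpha\leq\kappa$ on balls of radius $r_0$. Put
\[
\rho=\eps^{1/(1+\gamma)},\qquad H=r_0^{-2}.
\]
If $\rho\geq r_0$, a constant function $U$ suffices. So assume $\rho<r_0$, and note that $\eps\leq\rho$.

Fix $x\in B_1$. By Theorem \ref{THM-LIP}, $j_\eps(u,B_{1/2}(x))\leq C_1\eps$ for some $C_1\geq1$. The inequality
\begin{equation}\label{induction}
E(u,x,r_i)\leq Hr_i^{1+\gamma}
\end{equation}
holds for $i=0$. Suppose that it holds for some $r_i\in[C_1\rho/\kappa,r_0]$. Then $u(x+r_i\,\cdot)/(Hr_i^{1+\gamma})$ satisfies \eqref{small}, since its step is $\eps/r_i\leq\kappa$ and its jumps are at most $C_1(\rho/r_i)^{1+\gamma}\leq\kappa$. Lemma \ref{IMPROVE} gives $r_{i+1}\in[\kappa r_i,r_i/2]$ satisfying \eqref{induction}. We stop as soon as $r_i<C_1\rho/\kappa$. For every $s\in[\rho,r_0]$, some $r_i$ lies in $[s,C_1s/\kappa]$. As $E$ is nondecreasing in the radius and bounded by $1$,
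\begin{equation}\label{campanato}
E(u,x,s)\leq Cs^{1+\gamma}\qquad\text{for }x\in B_1,\ \rho\leq s\leq1.
\end{equation}

Let $U$ be the convolution of $u$ with a standard radial mollifier supported in $B_\rho$, and let $\ell_{x,s}$ attain the minimum in $E(u,x,s)$. The mollifier preserves affine functions. Applying it to $u-\ell_{x,\rho}$, we find that for $x\in B_1$
\[
\abs{U(x)-u(x)}\leq C\rho^{1+\gamma},\quad\abs{DU(x)-D\ell_{x,\rho}}\leq C\rho^\gamma,\quad\abs{D^2U(x)}\leq C\rho^{\gamma-1}.
\]
The first inequality is \eqref{U-error}. By \eqref{campanato}, $\abs{D\ell_{x,s}-D\ell_{x,s'}}\leq Cs^\gamma$ when $\max\{\rho,s/2\}\leq s'\leq s$. Summing, we get
\[
\abs{DU(x)-D\ell_{x,s}}\leq Cs^\gamma\qquad\text{for }\rho\leq s\leq1.
\]
With $s=1$ this gives $\abs{DU}\leq C$.

It remains to show $\abs{DU(x)-DU(z)}\leq C\abs{x-z}^\gamma$ for $x,z\in B_1$ with $\abs{x-z}\leq1/2$. If $\abs{x-z}\leq\rho$, we use the bound on $D^2U$. Otherwise let $s=2\abs{x-z}$. Then $\abs{\ell_{x,s}-\ell_{z,s}}\leq Cs^{1+\gamma}$ in $B_{s/2}(x)$, so $\abs{D\ell_{x,s}-D\ell_{z,s}}\leq Cs^\gamma$, and the estimate follows.
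\end{proof}

The same proof works for the PDE. Note that $\Sol$ contains every continuous viscosity solution of $\Delta^N_{p(x)}u=0$ with $p_-\leq p(x)\leq p_+$, whether or not $p$ is continuous.

\begin{corollary}\label{COR-PDE}
There are $\gamma\in(0,1)$ and $C$, depending only on $n$, $p_-$ and $p_+$, such that $\|Du\|_{C^{0,\gamma}(B_1)}\leq C\osc_{B_2}u$ for every bounded $u\in\Sol(B_2)$.
\end{corollary}

\begin{proof}
We may assume $p_-\leq2\leq p_+$. By Lemma \ref{APPROX}, for affine $\ell$ the function $u-\ell$ is locally a uniform limit of strong solutions of linear equations with ellipticity constants $p_--1$ and $p_+-1$. It therefore obeys the Krylov--Safonov H\"older estimate \cite[Corollary 9.24]{GT}. We use this in place of Corollary \ref{COMPACT}, and \eqref{class} at the points $x_k$ in place of Lemma \ref{EXPANSION}, taking $x_k$ to be exact local maximum points. Then the first statement of Lemma \ref{IMPROVE} holds for all $u\in\Sol(B_1)$ with $E(u,0,1)\leq1$. The iteration never stops, so \eqref{campanato} holds for every $\rho>0$. Let $\rho\to0$ in the last part of the proof above.
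\end{proof}

\section{The alternative game in the case $2\leq p(x)\leq\infty$}\label{sec:alt}

In the game of Manfredi, Parviainen and Rossi \cite{MPR}, the noise is uniform in the full ball. With a bounded running payoff $g$, the DPP is
\begin{equation}\label{DPP-ALT}
u(x)=\alpha(x)\midr_{B_\eps(x)}u+\beta(x)\fint_{B_\eps(x)}u+\eps^2g(x).
\end{equation}
In this section $\alpha$ and $p$ are related by $\alpha=(p-2)/(n+p)$.

\begin{theorem}\label{THM-ALT}
Let $\alpha:\Omega\to[0,1]$ be any function, let $B_{2r}(x_0)\subset\Omega$, and let $u$ solve \eqref{DPP-ALT}.
\begin{enumerate}
\item[(a)] If $g=0$, the estimate of Theorem \ref{THM-LIP} holds with $C=C(n)$.
\item[(b)] Suppose $\alpha\leq\alpha_{\max}<1$ and let $S=\osc_{B_{2r}(x_0)}u+r^2\sup\abs g$. There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $\alpha_{\max}$, and a function $U$ satisfying \eqref{U-bound} such that
\[
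\sup_{B_r(x_0)}\abs{u-U}\leq CS\,(\eps/r)^{1+\gamma}.
\]
In particular, for $x,z\in B_r(x_0)$,
\[
\Big|u(x)-2u\Big(\frac{x+z}2\Big)+u(z)\Big|\leq CS\,\frac{\abs{x-z}^{1+\gamma}+\eps^{1+\gamma}}{r^{1+\gamma}}.
\]
If $\alpha$ is uniformly continuous and $p_-\leq p(\cdot)\leq p_+$, then $\gamma$ can be chosen as in the last part of Theorem \ref{THM-MAIN}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
It suffices to prove Lemma \ref{KEY} for \eqref{DPP-ALT}, with $N=64$, $\Theta=2^{n+3}$, $J=\Theta^N$ and $L_0=L_0(n)$. Write the DPP as $\alpha\mathcal T+\beta\NN=0$, where now
\[
\mathcal T(y)=\midr_{B_\eps(y)}u-u(y),\qquad\NN(y)=\fint_{B_\eps(y)}u-u(y).
\]
Choose $x,z$ as in Section \ref{sec:key}. We show that
\begin{equation}\label{signs}
\mathcal T(x)<0\qquad\text{and}\qquad\NN(x)<\NN(z).
\end{equation}
By \eqref{symmetry} we then also have $\mathcal T(z)>0$. Since $\NN(x)<0$ or $\NN(z)>0$, the DPP fails at $x$ or at $z$.

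Let $t>N\eps/2=32\eps$. The estimates \eqref{taylor}, \eqref{xi} and \eqref{tug} did not use the DPP and remain valid. Put $h=s\nu$ in \eqref{tug}, with $\abs\nu=1$ and $0\leq s<\eps$. Since $4L\eps/t\leq\abs{P_x}/2$, arguing as in Section \ref{sec:far} we get
\[
u(x+s\nu)-u(x)\leq s\abs{P_x}-L^2s^2/18+(2^{12}J+3)\eps^2.
\]
The right side increases with $s\in[0,\eps]$. For $\nu=-\xi$ the same bound holds with $-s\abs{P_x}$ in place of $s\abs{P_x}$. Letting $s\to\eps$, we obtain $\mathcal T(x)\leq(-L^2/18+2^{12}J+3)\eps^2$. Next, averaging \eqref{taylor} over $h\in B_\eps$ with the mirror coupling $k=h-2h_V\vv$ gives
\[
\NN(x)-\NN(z)\leq\Big(-\frac{2L^2}{9(n+2)}+3\Big)\eps^2.
\]
So \eqref{signs} holds if $L_0$ is large.

Let $t\leq N\eps/2$, and take $m$ and $s$ as in \eqref{near}. With $k=0$ there, $2\mathcal T(x)\leq(8-\Theta)m<0$. The balls $B_\eps$ and $B_\eps(s\vv)$ share at least the fraction $2^{-n}$ of their volume. Hence two uniform points $h,k\in B_\eps$ can be coupled so that $h-k=-s\vv$ with probability at least $2^{-n}$. This gives $\NN(x)-\NN(z)\leq(4-2^{-n}\Theta)m<0$.
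\end{proof}

For part (b) we use the H\"older estimate of Arroyo, Blanc and Parviainen \cite{ABP}. Let $\delta v(x,y)=v(x+y)+v(x-y)-2v(x)$ and
\[
\mathcal L_\eps^+v(x)=\frac1{2\eps^2}\Big(\alpha_{\max}\sup_{y\in B_\eps}\delta v(x,y)+(1-\alpha_{\max})\fint_{B_\eps}\delta v(x,y)\,dy\Big),
\]
and define $\mathcal L_\eps^-$ with the infimum. Their theorem states that there are $\eps_0,\sigma,C>0$, depending on $n$ and $\alpha_{\max}$, such that a bounded Borel function with $\mathcal L_\eps^+v\geq-\lambda$ and $\mathcal L_\eps^-v\leq\lambda$ in $B_2$, where $\eps<\eps_0$, satisfies
\begin{equation}\label{ABP}
\abs{v(x)-v(z)}\leq C\Big(\sup_{B_2}\abs v+\lambda\Big)(\abs{x-z}^\sigma+\eps^\sigma)\qquad\text{for }x,z\in B_1.
\end{equation}

\begin{proof}[Proof of (b)]
Both $2\mathcal T(x)$ and $2\NN(x)=\fint_{B_\eps}\delta u(x,y)\,dy$ lie between the infimum and the supremum of $\delta u(x,\cdot)$ over $B_\eps$. Hence $u-\ell$ satisfies the hypotheses of \eqref{ABP} with $\lambda=\sup\abs g$, for every affine $\ell$. Lemma \ref{EXPANSION} holds for the operator on the right of \eqref{DPP-ALT} with $g=0$. Indeed, $\ip\nu\xi\leq1-\frac12\abs{\nu-\xi}^2$ is valid for $\abs\nu\leq1$, and no lower bound on $\alpha$ is needed because the noise does not depend on $\nu$.

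It follows that Lemma \ref{IMPROVE} holds with the condition $j_\eps(u,B_1)\leq\kappa$ replaced by $\sup\abs g\leq\kappa$. In its proof, \eqref{ABP} replaces Corollary \ref{COMPACT}, and the running payoff contributes a term $o(\eps_k^2)$, which disappears in the limit.

Normalize so that $r=1$, $\osc u\leq1$ and $\abs g\leq\kappa$, and run the iteration of Section \ref{sec:main} with $\rho=\eps$ and $C_1=1$. The rescaled payoff is bounded by $r_i^{1-\gamma}\kappa/H\leq\kappa$, so each step is allowed. We obtain \eqref{campanato}, and hence a function $U$ with \eqref{U-bound} and $\abs{u-U}\leq C\eps^{1+\gamma}$.
\end{proof}

\section{Proof of Theorem \ref{THM-SHARP}}\label{sec:sharp}

\subsection{The error term}
Let $\delta=\alpha_{\min}/(4\pi^2)$. We claim that
\[
u(x)=x_n+\delta\eps\sin(2\pi x_n/\eps)
\]
solves \eqref{DPP} for every $\alpha\geq\alpha_{\min}$. By scaling, let $\eps=1$. By periodicity, the tug changes the sine by at most $2\pi(1-\nu_n)$. For $\zeta\in B_1^\nu(0)$ we have $\zeta_n^2\leq1-\nu_n^2\leq2(1-\nu_n)$, so by symmetry the noise changes the sine on average by at most $4\pi^2(1-\nu_n)$. Therefore
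\[
\A_1u(x,\nu)-u(x)\leq\alpha(x)\nu_n+\alpha_{\min}(1-\nu_n)\leq\alpha(x),
\]
with equality for $\nu=\e_n$. In the same way the infimum is $-\alpha(x)$, and the claim follows.

The second difference of $u$ at $\eps\e_n/4$ with increment $\eps\e_n/2$ equals $-4\delta\eps$. For a function satisfying \eqref{U-bound} it is $O(\eps^{1+\gamma})$. This proves (a).

\subsection{Smooth functions as game values}
Parts (b) and (c) rest on the following remark. Fix $p_->2$ so large that the corresponding probability is at least $\alpha_{\min}$. Suppose that $u$ is smooth near a closed ball $\overline B$ and that, for some finite $p_+>p_-$,
\begin{equation}\label{realize}
Du\neq0\quad\text{and}\quad\Delta^N_{p_+}u<0<\Delta_{p_-}^Nu\qquad\text{in }\overline B.
\end{equation}
By Lemma \ref{EXPANSION}, for all small $\eps$ and all $x\in B$ the quantity $T_\eps u(x)-u(x)$ is positive if $p(x)=p_-$ and negative if $p(x)=p_+$. It depends continuously on $x$ and on the value $p(x)$. Let $p(x)$ be its least zero in $[p_-,p_+]$. This function is lower semicontinuous, and with it $u$ solves \eqref{DPP} in $B$ exactly. The same remark applies to \eqref{DPP-ALT} with $g=0$, so (b) and (c) hold for that game as well.

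\subsection{The exponent depends on $\alpha_{\max}$}
Let $s=1+\gamma/2$, $b=(s-1)/2$ and $\tau\in(0,1)$. For $y\in\R^2$ put
\[
\rho^2=\abs y^2+\tau^2,\quad\rho_1^2=y_1^2+b^2y_2^2+\tau^2,\quad\rho_2^2=b^2y_1^2+y_2^2+\tau^2,\quad v=\rho_1^s-\rho_2^s.
\]
Since $b\rho\leq\rho_i\leq\rho$ and $1<s<2$,
\[
v_{11}\geq s(s-1)\rho_1^{s-2}-sb^2\rho_2^{s-2}\geq s(2b-b^s)\rho^{s-2}\geq b\rho^{s-2}.
\]
By symmetry $v_{22}\leq-b\rho^{s-2}$. Also $\abs{D^2v}\leq C\rho^{s-2}$ and $\abs{Dv}\leq C$ for $\abs y\leq1$, with $C=C(\gamma)$.

For small $\lambda>0$ let $u_\tau(x)=x_2+\lambda^3v(x_1,\lambda x_2)$. In $\overline B_1\subset\R^n$ we have $Du_\tau=\e_2+O(\lambda^3)$, and so
\[
\Delta u_\tau=\lambda^3(v_{11}+\lambda^2v_{22}),\qquad\Delta_\infty^Nu_\tau=\lambda^3\big(\lambda^2v_{22}+O(\lambda^3\rho^{s-2})\big).
\]
Thus $\Delta_\infty^Nu_\tau<0$, and $-\Delta u_\tau/\Delta_\infty^Nu_\tau$ lies between $C^{-1}\lambda^{-2}$ and $C\lambda^{-2}$. For a fixed small $\lambda$, \eqref{realize} holds with $p_+$ independent of $\tau$. As $\tau\to0$, $u_\tau$ converges uniformly to a function which equals $\lambda^3(1-b^s)\abs{x_1}^s$ on the $x_1$-axis. This function is not $C^{1,\gamma}$ near $0$, which proves (b).

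\subsection{A limit that is not differentiable}
Let $n\geq3$. We construct a function which is almost linear at each small scale, with a slope that keeps rotating. The doubly logarithmic speed is as in Preiss's example of a nondifferentiable Lipschitz function with linear blow-ups, see \cite{CE}. We work in $\R^{n+1}$, and the last variable will serve as a smoothing parameter.

Let $a>0$ be small and $t_0=e^{-1/a}$. In this subsection, $C$ and the constants in $O(\cdot)$ depend only on $n$. Put
\[
\delta(t)=\frac{a^2}{\log(1/t)},\qquad\vartheta(t)=a^3\log\log(1/t).
\]
For $0<t\leq t_0$ we have $t\leq\delta(t)\leq a^3$. Let $\mathbf R_t$ be the rotation by the angle $\vartheta(t)$ in the $(\e_1,\e_2)$-plane, and set
\[
e(t)=\mathbf R_t\e_1,\qquad\mathbf T_t=t\,\mathbf R_t\diag(1,\delta(t),\dots,\delta(t)).
\]

\emph{Step 1: a family of nested ellipsoids.} Fix $t\leq t_0$, write $\delta=\delta(t)$, and for $s$ near $1$ let
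\[
\lambda(s)=\frac{\delta(t)}{\delta(st)}=1-\frac{\log s}{\log(1/t)},\qquad\psi(s)=\vartheta(st)-\vartheta(t)=a^3\log\lambda(s).
\]
At $s=1$ we have $\lambda',\lambda''=O(a)$ and $\psi',\psi''=O(a\delta)$. The matrix $\mathbf K(s)=s\,\mathbf T_{st}^{-1}\mathbf T_t$ is block diagonal, with blocks
\[
\begin{pmatrix}\cos\psi&\delta\sin\psi\\-\lambda\delta^{-1}\sin\psi&\lambda\cos\psi\end{pmatrix}\qquad\text{and}\qquad\lambda\I_{n-1}.
\]
Hence $\mathbf K(1)=\I$ and $\mathbf K'(1),\mathbf K''(1)=O(a)$. In particular, for $X\in\R^{n+1}\setminus\{0\}$,
\[
t\,\frac d{dt}\log\abs{\mathbf T_t^{-1}X}=-1+O(a)<0.
\]
So for $0<\abs X<t_0^2$ there is a unique $t=t(X)\in(0,t_0)$ with $\abs{\mathbf T_t^{-1}X}=1$. It depends smoothly on $X$, and
\begin{equation}\label{gauge}
t^2\leq t\,\delta(t)\leq\abs X\leq t.
\end{equation}
We define $U=U_1-aU_2$, where
\[
U_1(X)=\ip{e(t(X))}X+\delta(t(X))^2\,t(X),\qquad U_2(X)=\abs X\delta(\abs X).
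\]

\emph{Step 2: derivatives of $U_1$.} Fix $X_0$ and let $t=t(X_0)$, $\delta=\delta(t)$ and $y_0=\mathbf T_t^{-1}X_0$, so that $\abs{y_0}=1$. The function $s(y)=t(\mathbf T_ty)/t$ solves $s=\abs{\mathbf K(s)y}$, and $s(y_0)=1$. Implicit differentiation gives
\[
Ds(y_0)=y_0+O(a),\qquad D^2s(y_0)=\I-y_0\otimes y_0+O(a).
\]
Moreover $U_1(\mathbf T_ty)=\ip{e(t)}{\mathbf T_ty}+\delta^2t\,G(y)$, where
\[
G(y)=\frac s{\lambda(s)^2}+y_1\frac{\cos\psi(s)-1}{\delta^2}+y_2\frac{\sin\psi(s)}\delta,\qquad s=s(y).
\]
By the bounds on $\lambda$ and $\psi$, we also have $DG(y_0)=y_0+O(a)$ and $D^2G(y_0)=\I-y_0\otimes y_0+O(a)$. Consequently, at $X_0$,
\begin{equation}\label{U1}
DU_1=e(t)+O(\delta),\qquad\ip{D^2U_1\,\xi}\xi=\delta^2t\,\ip{D^2G(y_0)\,\mathbf T_t^{-1}\xi}{\mathbf T_t^{-1}\xi}.
\end{equation}
If $\xi=e(t)+O(\delta)$, then $\mathbf T_t^{-1}\xi=O(1/t)$ and so $\ip{D^2U_1\xi}\xi=O(\delta^2/t)$. Summing \eqref{U1} over the orthonormal basis $\mathbf R_t\e_1,\dots,\mathbf R_t\e_n$ of $\R^n$, we get
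\[
\sum_{i=1}^n\partial_{ii}U_1=\frac1t\Big(\delta^2G_{11}+\sum_{i=2}^nG_{ii}\Big)\geq\frac{n-2-Ca}t.
\]

\emph{Step 3: derivatives of $U_2$.} Let $r=\abs{X_0}$. From $r\delta'(r)=\delta(r)^2/a^2$ we see that $\abs{DU_2}\leq2\delta(r)$, and that the eigenvalues of $D^2U_2$ lie between $\delta(r)^2/(a^2r)$ and $2\delta(r)/r$. By \eqref{gauge}, $\delta/2\leq\delta(r)\leq\delta$. Thus
\[
DU_2=O(\delta),\qquad\frac{\delta^2}{4a^2t}\,\I\leq D^2U_2\leq\frac2t\,\I.
\]

\emph{Step 4: conclusion.} Let $u_\tau(x)=U(x,\tau)$ for $x\in\R^n$, $\abs x\leq t_0^2/2$ and $0<\tau<t_0^2/2$. With $t=t(x,\tau)$, Steps 2 and 3 give $Du_\tau=e(t)+O(\delta)\neq0$ and
\[
\Delta u_\tau\geq\frac{n-2-Ca}t,\qquad-\frac{Ca}t\leq\Delta_\infty^Nu_\tau\leq\frac{\delta^2}t\Big(C-\frac1{4a}\Big).
\]
Since $n\geq3$, we can fix $a$ so small that $\Delta_\infty^Nu_\tau<0<\Delta^N_{p_-}u_\tau$. By compactness of the closed ball, \eqref{realize} holds for some finite $p_+=p_+(\tau)$.

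By \eqref{gauge}, $U$ extends continuously with $U(0)=0$. So $u_\tau\to u_0:=U(\cdot,0)$ uniformly as $\tau\to0$. Since $t\,e(t)=\mathbf T_t\e_1$,
\[
u_0(t\,e(t))=t+\delta(t)^2t-a\,\delta(t)\,t=t+o(t)\qquad\text{as }t\to0.
\]
Because $\vartheta(t)\to\infty$, the vector $e(t)$ takes both values $\e_1$ and $-\e_1$ for arbitrarily small $t$. Hence $u_0$ is not differentiable at the origin. This proves (c). \qed

\appendix
\section{Approximation by strong solutions}\label{app}

\begin{proof}[Proof of Lemma \ref{APPROX}]
Let $v^\tau$ and $v_\tau$ be the quadratic sup- and inf-convolutions of $v|_{\overline B_{3/2}}$, with the parameter $\tau$ so small that they differ from $v$ by at most $\delta$ in $\overline B_1$. Put $\psi_-=v^\tau-2\delta$ and $\psi_+=v_\tau+2\delta$. Then
\[
v-2\delta\leq\psi_-\leq v-\delta,\qquad v+\delta\leq\psi_+\leq v+2\delta\qquad\text{in }\overline B_1.
\]
The conditions \eqref{class} are invariant under translations and under adding constants. Hence, for small $\tau$, $\psi_-$ satisfies the first of them in $B_1$ and $\psi_+$ satisfies the second. Since $\psi_-$ is semiconvex and $\psi_+$ is semiconcave, there is $H>0$ such that $\Delta\psi_-\geq-H$ and $\Delta\psi_+\leq H$ as distributions.

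We solve the double obstacle problem for the Laplacian by penalization. Let $k>1/\delta$ and $\chi_k(s)=\min\{1,(1+ks)^+\}$. The right side of
\[
\Delta w_k=H\big[\chi_k(w_k-\psi_+)-\chi_k(\psi_--w_k)\big]\ \text{ in }B_1,\qquad w_k=v\ \text{ on }\partial B_1,
\]
is continuous and bounded by $H$. Schauder's fixed point theorem therefore gives a solution $w_k\in C(\overline B_1)$. The set $\{w_k>\psi_+\}$ is open and compactly contained in $B_1$. In it $\Delta(w_k-\psi_+)=H-\Delta\psi_+\geq0$, so it is empty by the maximum principle. In the same way $w_k\geq\psi_-$.

As $\abs{\Delta w_k}\leq H$, a subsequence converges locally uniformly, and weakly in $W^{2,s}_{\mathrm{loc}}$ for all $s<\infty$, to a function $w$ with $\psi_-\leq w\leq\psi_+$ and
\begin{equation}\label{obstacle}
\Delta w\leq0\ \text{ a.e. in }\{w<\psi_+\},\qquad\Delta w\geq0\ \text{ a.e. in }\{w>\psi_-\}.
\end{equation}

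At almost every point, $w$ has a second order Taylor expansion given by its Sobolev derivatives. Also $D^2w=0$ almost everywhere in $\{Dw=0\}$. Where $\Delta w=0$ we take $p=2$. At almost every point where $\Delta w<0$, we have $Dw\neq0$ and, by \eqref{obstacle}, $w$ touches $\psi_-$ from above. Testing with the Taylor polynomial of $w$ plus a small multiple of $\abs{\cdot-x}^2$, we get
\[
F_2(\nu,D^2w)<0\leq\max_{p\in[p_-,p_+]}F_p(\nu,D^2w).
\]
Since $2\in[p_-,p_+]$, we have $F_p(\nu,D^2w)=0$ for some $p\in[p_-,p_+]$, namely for $p=2-\Delta w/\ip{D^2w\,\nu}\nu$. This is a measurable function of the point. The points where $\Delta w>0$ are treated in the same way using $\psi_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} \'A.~Arroyo, P.~Blanc and M.~Parviainen, \emph{Local regularity estimates for general discrete dynamic programming equations}, J. Math. Pures Appl. 167 (2022), 225--256.

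\bibitem{AHP} \'A.~Arroyo, J.~Heino and M.~Parviainen, \emph{Tug-of-war games with varying probabilities and the normalized $p(x)$-Laplacian}, Commun. Pure Appl. Anal. 16 (2017), 915--944.

\bibitem{ALPR} \'A.~Arroyo, H.~Luiro, M.~Parviainen and E.~Ruosteenoja, \emph{Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities}, Potential Anal. 53 (2020), 565--589.

\bibitem{ALP} A.~Attouchi, H.~Luiro and M.~Parviainen, \emph{Gradient and Lipschitz estimates for tug-of-war type games}, arXiv:1904.05147.

\bibitem{APR} A.~Attouchi, M.~Parviainen and E.~Ruosteenoja, \emph{$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem}, J. Math. Pures Appl. 108 (2017), 553--591.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{BPR} P.~Blanc, M.~Parviainen and J.~D.~Rossi, \emph{Asymptotic $C^{1,\gamma}$-regularity for value functions to uniformly elliptic dynamic programming principles}, arXiv:2206.09001.

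\bibitem{Ca} L.~A.~Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. 35 (1982), 833--838.

\bibitem{CC} L.~A.~Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, American Mathematical Society, 1995.

\bibitem{CE} M.~G.~Crandall and L.~C.~Evans, \emph{A remark on infinity harmonic functions}, Electron. J. Differ. Equ. Conf. 6 (2001), 123--129.

\bibitem{ES} L.~C.~Evans and C.~K.~Smart, \emph{Everywhere differentiability of infinity harmonic functions}, Calc. Var. Partial Differential Equations 42 (2011), 289--299.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

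\bibitem{IM} T.~Iwaniec and J.~J.~Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana 5 (1989), 1--19.

\bibitem{Je} R.~R.~Jensen, \emph{Uniformly elliptic PDEs with bounded, measurable coefficients}, J. Fourier Anal. Appl. 2 (1996), 237--259.

\bibitem{JLM} P.~Juutinen, P.~Lindqvist and J.~J.~Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{LP} H.~Luiro and M.~Parviainen, \emph{Regularity for nonlinear stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1435--1456.

\bibitem{LPS} H.~Luiro, M.~Parviainen and E.~Saksman, \emph{Harnack's inequality for $p$-harmonic functions via stochastic games}, Comm. Partial Differential Equations 38 (2013), 1985--2003.

\bibitem{MPR} J.~J.~Manfredi, M.~Parviainen and J.~D.~Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215--241.

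\bibitem{OA} OpenAI, \emph{Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{PS} Y.~Peres and S.~Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

\bibitem{Si} J.~Siltakoski, \emph{H\"older gradient regularity for the inhomogeneous normalized $p(x)$-Laplace equation}, arXiv:2111.06050.

\bibitem{STU} A.~Sobral, E.~V.~Teixeira and J.~M.~Urbano, \emph{Qualitative-to-quantitative regularity for degenerate equations}, arXiv:2610.13137.

\bibitem{Uh} K.~Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977), 219--240.

\end{thebibliography}

\end{document}
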